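# Vibronic spectroscopy of a single molecule below its electronic linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stimulated emission depletion (STED) spectroscopy has measured ground-state vibrational linewidths of single molecules at a resolution of about 30 MHz, set by the electronic excited state. We show theoretically that this limit can be removed without introducing a limit from the mutual coherence of two lasers. First, we solve the continuous-wave experiment at arbitrary depletion power. For very narrow features, its dependence on power and detuning fixes the line shape with a contrast that does not vanish as the feature narrows. Second, we show that three bursts of depletion light with unrelated phases measure the bispectrum of a vibrational feature. This yields the complete line shape, including its asymmetry, up to a frequency offset. The resolution is the inverse of the longest delay. Laser phase noise, electronic dephasing and rigid jitter of the vibrational frequencies cancel during the delays. We derive explicit error bounds. For an unequal doublet split by 30 kHz, ideal pulses identify the stronger component with fewer than 30 detected photons, whereas weak-field STED needs more than $10^{16}$.

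## Introduction

A molecule in a cold crystal is both an optical emitter and a collection of mechanical oscillators. Since the first optical detection of single molecules [1,2], the emitter has been brought under a high degree of control [3]. Its zero-phonon line (00ZPL) reaches the lifetime limit of a few tens of MHz.

The oscillators are harder to use because they usually relax within picoseconds. Proposals for phononic engineering aim at lifetimes as long as milliseconds [4]. The couplings and decay channels of such modes would appear as spectral structure far narrower than the 00ZPL.

Zirkelbach *et al.* [5] brought stimulated emission pumping [6] to single dibenzoterrylene (DBT) molecules in para-dichlorobenzene. They found vibrational lines of the electronic ground state $S_0$ as narrow as 2 GHz and identified the 00ZPL width as the limit of their linewidth determination. A coherent Raman transition was later driven in the same system [7].

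Two routes below the natural linewidth are well established. Raman resonances and Raman–Ramsey fringes [8,9] compare the vibration with the beat note of two lasers. They are therefore broadened by relative laser noise and by fluctuations of the vibrational frequency. Quantum beats and spectral correlation methods [10] can reject such noise, but they measure the autocorrelation of the spectrum, which does not determine the spectrum.

Astronomers solve a similar problem with the closure phase [11] and the bispectrum [12], whose inversion is well understood [13]. The quantum analogue is the Bargmann invariant [14]. Johansen showed that its real and imaginary parts follow from an intermediate projection and a selective phase rotation [15]. Related methods for quantum simulators recover the phase of a return amplitude using imaginary-time steps or auxiliary states and Hamiltonians [16,17].

In this work, we show that the depletion laser of a STED experiment supplies all the operations needed to measure the bispectrum of a vibrational feature, even when these operations are lossy and noisy. To our knowledge, this is the first scheme for a single emitter that provides the full line shape together with the noise rejection of quantum beats. We also show that the continuous-wave experiment of Ref. [5] contains much more information than a rate-equation analysis extracts.

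## The molecular system

Let $|g\rangle$ and $|e\rangle$ be the vibrationless levels of $S_0$ and $S_1$. The latter decays at rate $\Gamma$, with $\Gamma/2\pi=23$ MHz for DBT [5]. The feature of interest belongs to a band $V$ of vibrational states of the molecule and crystal in $S_0$. The band evolves under a bounded operator $K=H-iG/2$, where $H$ is Hermitian, $G\ge0$ and $\hbar=1$. We do not assume any particular form for $K$, so Fermi resonances and structured phonon continua are included.

The transition dipole connects $|e\rangle$ to one normalized superposition $|b\rangle$ in $V$, the bright state. The intrinsic line shape $\sigma(\omega)$ is defined by

$$C(t)=\langle b|e^{-iKt}|b\rangle=\int\sigma(\omega)e^{-i\omega t}d\omega\qquad(t\ge0),\tag{1}$$

with $C(-t)=C(t)^*$. A fraction $0<\beta<1$ of the spontaneous decays ends in $|b\rangle$. In the rotating frame of the depletion laser, the density matrix on the span of $|e\rangle$ and $V$ obeys

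$$\dot\rho=-i\left[(K+h)\rho-\rho(K+h)^\dagger\right]+\beta\Gamma\rho_{ee}|b\rangle\langle b|,\tag{2}$$

$$h=-\left[\Delta+\tfrac i2(\Gamma+\Gamma_x)\right]|e\rangle\langle e|+\tfrac12\left(\Omega|e\rangle\langle b|+\Omega^*|b\rangle\langle e|\right).$$

Here $\Omega(t)$ is the Rabi frequency, and $\Gamma_x(t)\ge0$ describes stimulated emission into the broad spectral background. Photons on the 00ZPL are counted at the rate $\eta(1-\beta)\Gamma\rho_{ee}$, with $\eta\le1$.

The detuning $\Delta(t)$ may be random. It contains laser frequency noise and electronic fluctuations, such as the microsecond spectral jumps seen for DBT in anthracene [18]. It also contains any common shift of all levels in $V$, since this differs from an opposite shift of $|e\rangle$ by a multiple of the identity.

Equation (2) makes three physical assumptions:

1. The depletion light reaches no upper level other than $|e\rangle$ and does not excite $|g\rangle$.
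2. Fluctuations shift the band rigidly and leave its internal structure unchanged.
3. Population that leaves the system returns only through $|g\rangle$ and the pump laser.

All results below are derived within this model. Proofs are given in the Supplementary Material (SM).

## Laser spectroscopy

### Continuous-wave depletion spectroscopy of vibrational levels in $S_0$

We begin with the arrangement of Ref. [5], in the limit of weak incoherent pumping from $|g\rangle$ to $|e\rangle$. In this subsection only, $V$ is finite-dimensional, $G$ is positive definite, $\Gamma_x=0$, and $\Delta$ and $\Omega$ are constant. Define

$$z(\omega)=\frac1{\langle b|(\omega-K)^{-1}|b\rangle},\qquad\lambda_\omega=\frac{|\Omega|^2/4}{\omega+\Delta+i\Gamma/2}.$$

At any depletion power, the count rates with and without depletion light satisfy (Section I of the SM)

$$\frac R{R_0}=\frac{1-D}{1-\beta Y},\tag{3}$$

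$$Y=\frac1\pi\int\frac{|\mathrm{Im}\,\lambda_\omega|}{|z-\lambda_\omega|^2}d\omega,\qquad D=\frac2{\pi\Gamma}\int\frac{|\mathrm{Im}\,\lambda_\omega|\,\mathrm{Im}\,z}{|z-\lambda_\omega|^2}d\omega.$$

The quantity $D$ describes the familiar depletion. The quantity $Y$ is the probability that a molecule placed in $|b\rangle$ is lifted back to $|e\rangle$ and decays spontaneously before the vibration relaxes.

Now let the feature become narrow compared with $\Gamma$. Formally, we increase $\Gamma$, $\Delta$ and $|\Omega|^2$ by a common factor at fixed $K$, which keeps $\lambda=\lambda_{\omega=0}$ constant. Then

$$\frac R{R_0}\to\frac1{1-\beta Y(\lambda)},\qquad Y(\lambda)=\frac{|\mathrm{Im}\,\lambda|}\pi\int\frac{d\omega}{|z(\omega)-\lambda|^2}.\tag{4}$$

The dip has become a peak, and $\Gamma$ no longer broadens the integrand. The laser adds a light shift and a loss rate to the bright state through the complex number $\lambda$. Power and detuning can place $\lambda$ anywhere in the lower half-plane.

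In Section II of the SM we prove that *the values of $Y(\lambda)$ on any open subset of this half-plane determine $\sigma$ up to a frequency offset.* Equation (4) is unchanged when $K$ and $\lambda$ are scaled down together. Two different shapes therefore keep a fixed contrast, however far they lie below the 00ZPL width. This contrast is at most of order $\beta$, and we have no general stability bound for the inversion. Pulsed illumination overcomes both drawbacks.

### Closure-phase spectroscopy of vibrational levels in $S_0$

Each run starts from the relaxed molecule. A pump pulse populates $|e\rangle$, after which depletion light is applied in three short windows:

1. A *dump* at time $0$ transfers population to $|b\rangle$.
2. A *gate* at time $\tau_1$ acts on the transition $|b\rangle\leftrightarrow|e\rangle$.
3. A *readout* at time $\tau_3=\tau_1+\tau_2$ returns bright-state population to $|e\rangle$, and the fluorescence is counted.

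The optical phases of the three windows are independent and uniformly random. During both delays, the molecule is in $S_0$ and in the dark.

For the moment, we neglect $K$ within the windows and suppose that $|e\rangle$ is empty when the dump and gate windows close. Any gate is then described by two numbers. It multiplies the coherences between $|b\rangle$ and the rest of $V$ by $w$, and the population of $|b\rangle$ by $m$. The probability $S$ of a count is (Section III of the SM)

$$s\equiv\frac SA=I_3+2\,\mathrm{Re}\left[(w-1)\mathcal B\right]+(1-2\,\mathrm{Re}\,w+m)I_1I_2,\tag{5}$$

where $I_j=|C(\tau_j)|^2$ and

$$\mathcal B(\tau_1,\tau_2)=C(\tau_1)\,C(\tau_2)\,C(\tau_1+\tau_2)^*\tag{6}$$

is the bispectrum of the line shape. The prefactor $A=\eta p_0p_2$ contains the preparation and readout probabilities $p_0$ and $p_2$. It is the signal at zero delay without a gate.

Equation (5) describes interference between a vibration that passes through the bright state at $\tau_1$ and one that does not. Both spend the same time in the band, so a common frequency shift gives them the same phase. The electronic linewidth enters only through the constants $A$, $w$ and $m$.

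Three settings suffice. Without a gate, $w=m=1$, and one measures $|C|^2$ as in an ordinary pump–probe experiment. A pulse lasting many excited-state lifetimes pumps $|b\rangle$ empty. This *erasing gate* has $w=m=0$ and gives a signal $s_0$. Two short resonant $\pi$ pulses with phases $\phi_1$ and $\phi_2$ give $w=-e^{i(\phi_1-\phi_2)}$ and $m=1$. Choosing $w=i$ for this *phase gate* gives a signal $s_i$. Equation (5) then yields

$$\mathcal B=\tfrac12(I_3+I_1I_2-s_0)+\tfrac i2(s_0-s_i+I_1I_2).\tag{7}$$

For these ideal gates, the algebra is that of Ref. [15]. Equation (5) shows that ideal gates are unnecessary: any two gates with $\mathrm{Im}[(w_a-1)^*(w_b-1)]\ne0$ determine $\mathcal B$. Their constants follow from the two-level dynamics of $|e\rangle$ and $|b\rangle$ and do not involve the unknown $K$.

### Reconstruction of the line shape

*The functions $|C|^2$ and $\mathcal B$ determine $\sigma$ up to a frequency offset. With the erasing gate alone, the only additional ambiguity is a reflection of the spectrum* (Section V of the SM). The second statement requires no calibrated pulse area and no controlled optical phase.

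For finite data, choose a step $t_0$ and a number of steps $N$. Let $u_n$ be the phase factor of $C(nt_0)$, and fix the frequency origin so that $u_1=1$. The standard bispectral recursion [12,13] reads

$$u_{n+1}=u_n\frac{\mathcal B(nt_0,t_0)^*}{|\mathcal B(nt_0,t_0)|}.\tag{8}$$

It requires $c=\min_{1\le n\le N}|C(nt_0)|>0$. Since $C$ is analytic, this excludes only isolated values of $t_0$, and $c$ is itself measured. If the normalized signals in Eq. (7) are known to within $\varepsilon$, the reconstructed values $\hat C$ satisfy

$$\max_{n\le N}|\hat C(nt_0)-C(nt_0)|\le\varepsilon_C\equiv\frac{6N\varepsilon}{c^3}.\tag{9}$$

Their Fourier sum gives the line shape at a resolution of $1/(Nt_0)$, in ordinary frequency, with a free spectral range of $1/t_0$. Counting noise is reduced to the required level, with probability at least $1-p$, after

$$O\!\left(\frac{N^3\ln(N/p)}{A\,c^6\,\varepsilon_C^2}\right)\tag{10}$$

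runs. The ratio of $\Gamma$ to the width of the feature does not appear. A feature of the same shape that is a thousand times narrower needs longer delays, but the same number of runs.

## Spectral fluctuations and finite pulses

Equation (5) holds for every realization of $\Delta(t)$, and the values of $\Delta$ between the windows do not enter it. Noise within the windows changes only the constants. Averaging preserves the equation, with

$$A\to\eta\langle p_0p_2\rangle,\qquad w\to\frac{\langle p_0p_2w\rangle}{\langle p_0p_2\rangle},\qquad m\to\frac{\langle p_0p_2m\rangle}{\langle p_0p_2\rangle}.$$

These averages do not depend on the delays if the noise is the sum of two independent parts: one that is constant during a run, and one that is independent between windows and has fixed statistics. This covers slow spectral diffusion, laser phase diffusion and Markovian dephasing of any strength. We allow a further component of arbitrary statistics, provided that its magnitude stays below $X$ during the pulse sequence of each window. Let $t_p$ bound the duration of each such sequence.

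We can now remove the idealization of the windows. Let each have length $\ell$, and let $r$ bound the population left in $|e\rangle$ after the dump and gate windows. If the light is off for the final time $t_{\rm off}$ of each window, one may take $r=e^{-\Gamma t_{\rm off}}$. Let $Q$ project onto the states of $V$ orthogonal to $|b\rangle$, and put

$$\kappa=\|K-QKQ\|.$$

For $G=0$ and with the frequency origin at the centroid, $\kappa$ is the rms width of $\sigma$. In Section IV of the SM we prove

$$|S_{\rm exact}-S|\le\eta\left(8\kappa\ell+2r+3Xt_p\right).\tag{11}$$

The bound holds for all pulse shapes and powers and for all delays $\tau_1,\tau_2\ge\ell/2$. It does not grow with the delays, and it improves as the feature narrows. Equation (10) remains valid as long as this bias is below $A\varepsilon/6$. Frequency noise thus has to be compared with the inverse pulse duration, and it may greatly exceed the resolution.

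## Comparison with established methods

Consider an undamped doublet with splitting $\delta$ and weights $2/3$ and $1/3$, as could arise from a Fermi resonance. We ask whether the stronger component lies below or above the weaker one. The two alternatives are mirror images with the same centroid and the same $|C|^2$.

For $\tau_1=\tau_2=2\pi/(3\delta)$, one finds $I_1=I_2=I_3=1/3$ and $\mathcal B=\mp i/(3\sqrt3)$. The phase gate therefore gives

$$s_i=\frac59\pm\frac2{3\sqrt3}\approx0.94\ \text{or}\ 0.17,\tag{12}$$

whatever the value of $\delta$.

A method that is linear in the line shape measures $\sigma$ convolved with an instrument function, which we take to be a Lorentzian of full width $\Lambda$. For the weak-field STED dip, $\Lambda=\Gamma$. For Raman methods, $\Lambda$ contains the relative laser linewidth and the rigid vibrational dephasing. Phase-locking the lasers removes only the former. The normalized signals of the two doublets then differ by less than $2(\delta/\Lambda)^3$ (Section VI of the SM). Table I gives the consequences.

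**Table I.** Distinguishing a doublet with $\delta/2\pi=30$ kHz from its mirror image at an error probability of 1%. Signals are assumed to be calibrated and limited by shot noise. The Raman value of $\Lambda$ is illustrative.

| Method | Signal difference | Detected photons |
|---|---|---|
| Weak-field STED, $\Lambda/2\pi=23$ MHz | $<5\times10^{-9}$ | $>10^{16}$ |
| Weak-field Raman dip, $\Lambda/2\pi=1$ MHz | $<6\times10^{-5}$ | $>10^{8}$ |
| Quantum beats, spectral autocorrelation | $0$ | no discrimination |
| Closure phase, ideal gate | $0.77$ | $<30$ |

Signals built from two factors, $C(t)C(t')^*$, do better than linear ones but still lose contrast. Their mirror-odd part is at most $\kappa|t-t'|e^{-\Lambda|t-t'|/2}$, which is of order $\delta/\Lambda$. The triple product in Eq. (6) has no such suppression.

The required pulses appear realistic. Reference [5] reports a saturation power of 18.6 µW for a strong vibronic line of width 10.9 GHz. This corresponds to $|\Omega|/2\pi\approx(23\ \text{MHz}\times10.9\ \text{GHz})^{1/2}=0.5$ GHz. A line with one hundredth of this strength would have a $\pi$-pulse duration of about 1.4 ns at 1 mW. For the doublet of Table I, each delay is 11 µs and $\kappa=\sqrt2\,\delta/3$. Taking $\ell=50$ ns and $t_{\rm off}=42$ ns gives $8\kappa\ell+2r\approx0.04$.

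## Discussion

Within the model of Eq. (2), the lifetime of the electronic excited state does not limit the resolution of depletion spectroscopy. In the continuous-wave experiment, the fine structure survives in the dependence on power and detuning. In the pulsed experiment, it follows from an explicit inversion with bounded errors, and optical coherence is needed only during each short pulse sequence. The absolute position of the feature must still come from a conventional scan.

These results are theoretical, and the narrowest lines of Ref. [5] are still about ninety times wider than the 00ZPL. Nanosecond pulses apply to the long-lived modes that are now being sought. For a 2 GHz line, Eq. (11) calls for windows much shorter than 20 ps. One would then need $\pi$ pulses, two phase gates in place of the erasing gate, and a feature that is isolated within the pulse bandwidth.

The model excludes fluctuations that change the splittings within a feature, as well as cascades from higher vibrations into the band. The data offer a consistency test, since the model requires $|\mathcal B|^2=I_1I_2I_3$ at all delays.

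The closure phase could also help to explain asymmetric resonances of the kind reported in Ref. [5]. An exponentially decaying level has real, positive $\mathcal B$, even if frequency jitter makes its averaged spectrum asymmetric. A nonzero $\mathrm{Im}\,\mathcal B$ therefore shows that the asymmetry is intrinsic to the vibrational dynamics.

## Supplementary Material

### I. Continuous-wave signal

Between spontaneous decays, a state evolves as $e^{-i(K+h)t}\psi_0$. This decays exponentially because $G>0$ and $\Gamma>0$. Its one-sided Fourier transform is $ix(\omega)$, where $x=(\omega-K-h)^{-1}\psi_0$.

Put $d=\omega+\Delta+i\Gamma/2$ and $y=(\omega-K)^{-1}|b\rangle$. Eliminating the $V$ component gives

$$\psi_0=|b\rangle:\quad x_e=\frac{\Omega/2}{d(z-\lambda_\omega)};$$

$$\psi_0=|e\rangle:\quad x_e=\frac z{d(z-\lambda_\omega)},\qquad x_V=\tfrac12\Omega^*x_e\,y.$$

The definition of $\lambda_\omega$ and the relation $1/z=\langle y|(\omega-K^\dagger)|y\rangle$ imply

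$$\frac{\Gamma|\Omega|^2}{4|d|^2}=2|\mathrm{Im}\,\lambda_\omega|,\qquad\langle y|G|y\rangle=\frac{2\,\mathrm{Im}\,z}{|z|^2}>0.$$

By Parseval's theorem, a molecule starting in $|b\rangle$ decays spontaneously with probability $\Gamma\int|x_e|^2d\omega/2\pi=Y$. A molecule starting in $|e\rangle$ is lost through vibrational damping, before any spontaneous decay, with probability $\int\langle x_V|G|x_V\rangle d\omega/2\pi=D$.

Each spontaneous decay gives a count with probability $\eta(1-\beta)$ and restarts the evolution in $|b\rangle$ with probability $\beta$. The mean count per pump event is therefore

$$\eta(1-\beta)(1-D)\sum_{k\ge0}(\beta Y)^k.$$

For vanishing pump rate, the population of $|g\rangle$ tends to one, so the rate of pump events is independent of $\Omega$. This proves Eq. (3).

To take the limit, use the Schur complement formula

$$z(\omega)=\omega-\langle b|K|b\rangle-\langle b|KQ(\omega-QKQ)^{-1}QK|b\rangle,$$

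with the inverse taken on the range of $Q$. There, all eigenvalues of $QKQ$ have negative imaginary part. Hence $z$ is rational, $z-\omega$ is bounded on the real axis, and $z'\to1$ at infinity.

Under the scaling in the main text, $\lambda_\omega\to\lambda$ pointwise, and $|\lambda_\omega|\le|\Omega|^2/(2\Gamma)$ stays bounded. On any bounded interval, $|z-\lambda_\omega|\ge\mathrm{Im}\,z$ is bounded away from zero. For large $|\omega|$, we have $|z-\lambda_\omega|\ge|\omega|/2$. Dominated convergence gives $Y\to Y(\lambda)$. Finally, $D\le(2/\Gamma)\,Y\sup\mathrm{Im}\,z\to0$, which proves Eq. (4).

### II. Uniqueness from continuous-wave data

The data give $J(\lambda)=\int|z-\lambda|^{-2}d\omega$ near some point $\lambda_*$ with $\mathrm{Im}\,\lambda_*<0$. Put $v(\omega)=1/(z(\omega)-\lambda_*)$. This function is bounded and square integrable, and differentiation under the integral gives

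$$\partial_\lambda^j\partial_{\bar\lambda}^kJ\big|_{\lambda_*}=j!\,k!\int v^j\bar v^k|v|^2d\omega.$$

We thus know all moments of the image of the measure $|v|^2d\omega$ under the map $v$. This image is a finite measure of compact support in the plane, so its moments determine it by the Weierstrass approximation theorem. Dividing by $|v|^2$ and substituting $z=\lambda_*+1/v$, we obtain the image $\nu$ of $d\omega$ under $z$. This step is a version of the classical uniqueness property of Riesz potentials [19].

Suppose that $z_1$ and $z_2$ give the same $\nu$. By Section I, for sufficiently large $x_0$ each set $\{\omega:\mathrm{Re}\,z_j\ge x_0\}$ is a half-line on which $\mathrm{Re}\,z_j$ increases strictly. Let $\omega_j(x)$ be the inverse function. Then

$$\nu\{x_0<\mathrm{Re}\,z\le x\}=\omega_j(x)-\omega_j(x_0),\qquad j=1,2,$$

so $\omega_2(x)-\omega_1(x)$ is a real constant $a$.

In the region $\mathrm{Re}\,z>x_0$, the support of $\nu$ is the graph of $x\mapsto\mathrm{Im}\,z_j(\omega_j(x))$. The imaginary parts therefore agree as well. Hence $z_1(\omega)=z_2(\omega+a)$ on a half-line, and everywhere because both functions are rational. Since $\sigma=-\mathrm{Im}(1/z)/\pi$, the line shapes differ by a translation.

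### III. Three-window signal

Set $K=0$ within a window. Because $hQ=Qh=0$, Eq. (2) separates into blocks:

- The block $Q\rho Q$ is constant.
- The block $Z=(1-Q)\rho Q$ obeys $\dot Z=-ihZ$.
- The block on the span of $|e\rangle$ and $|b\rangle$ obeys a closed linear equation.

The dump therefore produces $p_0\Pi$, where $\Pi=|b\rangle\langle b|$. The readout gives a count with probability $\eta p_2\langle b|\rho|b\rangle$. On states supported in $V$, the gate acts as

$$\rho\mapsto Q\rho Q+w\,\Pi\rho Q+w^*Q\rho\Pi+m\,\Pi\rho\Pi.$$

Here $w=\langle b|\mathcal T e^{-i\int h\,dt}|b\rangle$, with $\mathcal T$ denoting time ordering, and $m$ is the final population of $|b\rangle$ for the initial state $\Pi$.

Between windows, $\Omega=0$ and $\rho$ is supported in $V$, so $h$ has no effect. Just before the gate, the state is $p_0|\psi\rangle\langle\psi|$ with $|\psi\rangle=e^{-iK\tau_1}|b\rangle$. Its two components reach $|b\rangle$ at the readout with amplitudes

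$$a_\Pi=\langle b|e^{-iK\tau_2}\Pi|\psi\rangle=C(\tau_1)C(\tau_2),$$

$$a_Q=\langle b|e^{-iK\tau_2}Q|\psi\rangle=C(\tau_3)-a_\Pi.$$

Thus $S/A=|a_Q|^2+2\,\mathrm{Re}(w\,a_\Pi a_Q^*)+m|a_\Pi|^2$. Inserting $|a_Q|^2=I_3-2\,\mathrm{Re}\,\mathcal B+I_1I_2$ and $a_\Pi a_Q^*=\mathcal B-I_1I_2$ gives Eq. (5).

### IV. Finite windows

The windows are $[-\ell,0]$, $[\tau_1-\ell/2,\tau_1+\ell/2]$ and $[\tau_3,\tau_3+\ell]$. Add an absorbing state that collects the flux $(1-\beta)\Gamma\rho_{ee}$ during the last window. Its final population is $S_{\rm exact}/\eta$.

All evolutions below are completely positive and do not increase the trace, so they contract the trace norm of Hermitian operators. By Duhamel's formula, changing the generator by at most $f$ in the induced norm, for a time $t$, changes the final population by at most $ft$. We fix a realization of the noise and proceed in four steps.

*Residual excitation.* Changing the optical phase of a window conjugates its evolution with $e^{i\phi|e\rangle\langle e|}$. The initial state has no coherence between $|e\rangle$ and $V$. After averaging over the phases, neither does the state at the end of any window. Projecting onto $V$ after the dump and after the gate therefore removes a positive operator of trace at most $r$ each time. This costs at most $2r$.

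*Decoupling the bright state.* Within each window, replace $K$ by $\tilde K=QKQ$, which is also dissipative. The generator changes by at most $2\kappa$, so the three windows cost at most $6\kappa\ell$.

*Making the gate instantaneous.* The part of the generator containing $\tilde K$ commutes with the optical part, because their operators are supported on orthogonal subspaces. It has no effect on the prepared state or on the readout count. The gate window factorizes into evolution under $\tilde K$ for $\ell/2$, the gate map of Section III, and evolution under $\tilde K$ for another $\ell/2$. Restoring $K$ in the outer factors costs at most $2\kappa\ell$. The result is exactly the protocol of Section III.

*Remaining noise.* The constants $p_0$, $p_2$, $w$ and $m$ depend on $\Delta$ only during the pulse sequences. For $|\xi|\le X$,

$$\big\|[\xi|e\rangle\langle e|,\rho]\big\|_1=\big\|[\xi(|e\rangle\langle e|-\tfrac12),\rho]\big\|_1\le X\|\rho\|_1.$$

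Removing the bounded noise component thus costs at most $3Xt_p$.

Adding the four contributions and averaging over the noise proves Eq. (11).

### V. Reconstruction

*Uniqueness.* We include the standard argument [13] for completeness. Since $K$ is bounded, $\langle b|e^{-iKt}|b\rangle$ is an entire function of $t$. Suppose that $C$ and $\tilde C$ have the same modulus and bispectrum. For small $t\ge0$, we can write $\tilde C=e^{i\theta}C$ with $\theta$ smooth and $\theta(0)=0$. Equality of the bispectra and continuity give

$$\theta(\tau_1)+\theta(\tau_2)=\theta(\tau_1+\tau_2).$$

Hence $\theta=-at$ for a real constant $a$. By analyticity, $\tilde C=e^{-iat}C$ for all $t\ge0$, which is a translation of $\sigma$.

The erasing gate alone gives $\mathrm{Re}\,\mathcal B$, and hence $(\mathrm{Im}\,\mathcal B)^2=I_1I_2I_3-(\mathrm{Re}\,\mathcal B)^2$. Two line shapes with the same data therefore satisfy

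$$(\mathrm{Im}\,\tilde{\mathcal B}-\mathrm{Im}\,\mathcal B)(\mathrm{Im}\,\tilde{\mathcal B}+\mathrm{Im}\,\mathcal B)=0.$$

Both factors are real analytic for $\tau_1,\tau_2>0$, so one of them vanishes identically. The preceding argument then applies to either $C$ or $C^*$, and $C^*$ corresponds to $\sigma(-\omega)$.

*Error propagation.* Clip all estimates of $|C|^2$ to $[0,1]$. The error in $I_1I_2$ is then at most $2\varepsilon$. By Eq. (7), the real and imaginary parts of $\mathcal B$ each have error at most $2\varepsilon$. For nonzero complex numbers,

$$\left|\frac x{|x|}-\frac y{|y|}\right|\le\frac{2|x-y|}{|y|}.$$

Since $|\mathcal B|\ge c^3$, each step of Eq. (8) adds at most $4\sqrt2\,\varepsilon/c^3$ to the error of $u_n$. If an estimate of $\mathcal B$ vanishes, any choice of its phase obeys the same bound. The modulus of $C$ has error at most $\varepsilon/c$. The total is at most $\varepsilon/c+4\sqrt2(N-1)\varepsilon/c^3$, which proves Eq. (9).

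*Spectrum.* Define

$$\hat\sigma(\omega)=\frac{t_0}{2\pi}\sum_{|n|<N}\left(1-\frac{|n|}N\right)\hat C(nt_0)e^{i\omega nt_0}.$$

For exact data, this is $\sigma$ convolved with the Fejér kernel of period $2\pi/t_0$, whose first zero lies at $2\pi/(Nt_0)$. By the Cauchy–Schwarz inequality and Parseval's theorem, errors in the data change $\hat\sigma$ by at most $\sqrt{2N}\,\varepsilon_C$ in the $L^1$ norm over one period.

*Counting statistics.* There are $3N-1$ settings, including the calibration of $A$. Take $\varepsilon\le1$. If every raw signal is within $A\varepsilon/3$ of its ideal value, every normalized signal is within $\varepsilon$. We allot half of this tolerance to bias and half to counting noise.

A run gives at most one count, with probability at most $2A$. After $M$ runs, Bernstein's inequality bounds the probability of a deviation larger than $A\varepsilon/6$ by $2\exp(-MA\varepsilon^2/180)$. It therefore suffices to take $M\ge180\ln(6N/p)/(A\varepsilon^2)$ for each setting. Substituting $\varepsilon=c^3\varepsilon_C/(6N)$ gives Eq. (10).

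### VI. The doublet

Place the weights $2/3$ and $1/3$ at $-\delta/3$ and $2\delta/3$. Then $C(t)=e^{i\delta t/3}(2+e^{-i\delta t})/3$, and the prefactor $e^{i\delta t/3}$ cancels in $\mathcal B$. At $\delta t=2\pi/3$ and $4\pi/3$, the remaining factor equals $e^{-i\pi/6}/\sqrt3$ and $e^{i\pi/6}/\sqrt3$, respectively. Hence $\mathcal B=-i/(3\sqrt3)$. The mirror image has the conjugate value, which gives the two signals $s_\pm$ of Eq. (12).

After $M$ runs, the Bhattacharyya bound on the mean error probability is $\frac12\exp[-MA(\sqrt{s_+}-\sqrt{s_-})^2/2]$. For $MA=30$ this is below 1%, and the expected number of counts is below 30.

A linear method measures

$$L(\omega)=\frac\Lambda2\,\mathrm{Re}\int_0^\infty e^{(i\omega-\Lambda/2)t}C(t)\,dt,$$

normalized so that a single sharp level has unit peak height. The centroid vanishes and $|\sin x-x|\le|x|^3/6$, so

$$|C-C^*|\le\frac{t^3}3\int|\omega|^3\sigma\,d\omega=\frac{10}{243}\delta^3t^3.$$

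Integration bounds the difference between the two signals by $(160/81)(\delta/\Lambda)^3<2(\delta/\Lambda)^3\equiv q$.

If $L$ is observed as a fluorescence dip of depth at most one half, the two count rates differ by a fraction of at most $q$ at every frequency. For Poisson counts with total mean $n$, the relative entropy of the two records is then at most $nq^2$. By Pinsker's inequality, an error probability of 1% requires a relative entropy above one. Hence $n>q^{-2}$, which gives the entries of Table I.
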